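# A short proof of the local mean dimension formula for ASD connections on the cylinder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsuo and Tsukamoto proved that the local mean dimension of the space of anti-self-dual connections on $\mathbb R\times S^3$ with curvature bounded by $d$ is eight times the maximal energy density, whenever that density is left-continuous at $d$. We derive both inequalities from one eigenvalue count on a finite cylinder. The proof uses no gluing of instantons, no instanton approximation and no non-degeneracy hypothesis. It also computes the local mean dimension at degenerate connections with curvature strictly below the bound, and reproves Tsukamoto's formula for the full mean dimension.

## 1. Introduction

### The theorem

Let $X=\mathbb R\times S^3$, where $S^3$ is the unit sphere and $t$ is the coordinate on $\mathbb R$. For a compact interval $I$ we call $X_I=I\times S^3$ a *slab*. Matrices carry the norm $|\xi|^2=\operatorname{tr}(\xi^*\xi)$. For an $SU(2)$ connection $A$ on $X$, let $\|F_A\|_{\rm op}$ be the supremum over $p\in X$ of the operator norm of $F_A(p):\Lambda^2T_pX\to su(2)$.

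Let $\mathcal M_d$ be the space of gauge classes of anti-self-dual (ASD) connections with $\|F_A\|_{\rm op}\le d$. It has the topology of $C^\infty$ convergence on compact sets modulo gauge. It is compact and metrizable, and $\mathbb R$ acts on it by translation. Put
$$
\mathcal E(A,I)=\frac1{\pi^2}\int_{X_I}|F_A|^2,\qquad
\rho(A)=\lim_{T\to\infty}\frac1{8T}\sup_s\mathcal E(A,[s,s+T]),\qquad
\rho(d)=\sup_{[A]\in\mathcal M_d}\rho(A).
$$
Let $\mathcal D$ be the set of left discontinuities of the monotone function $\rho(d)$. It is at most countable.

For a compact metric space, $\operatorname{Widim}_\varepsilon$ is the least dimension of a polyhedron to which the space maps continuously with fibres of diameter at most $\varepsilon$. Choose a compatible metric on $\mathcal M_d$ and put $\operatorname{dist}_I(x,y)=\sup_{s\in I}\operatorname{dist}(s\cdot x,s\cdot y)$. For closed $Y\subset\mathcal M_d$ set
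$$
\dim(Y:\mathbb R)=\lim_{\varepsilon\to0}\lim_{T\to\infty}\frac1T\sup_s\operatorname{Widim}_\varepsilon(Y,\operatorname{dist}_{[s,s+T]}).
$$
For invariant $Y$ this is Gromov's mean dimension. Let $B_R(x)_{\mathbb R}$ be the closed ball for $\operatorname{dist}_{\mathbb R}$. The local mean dimensions are
$$
\dim_x(\mathcal M_d:\mathbb R)=\lim_{R\to0}\dim(B_R(x)_{\mathbb R}:\mathbb R),\qquad
\dim_{loc}(\mathcal M_d:\mathbb R)=\sup_x\dim_x(\mathcal M_d:\mathbb R).
$$
These numbers do not depend on the metric.

**Theorem A** (Matsuo–Tsukamoto [MT2, Theorem 1.2]). *For every $d\in[0,\infty)\setminus\mathcal D$,*
$$\dim_{loc}(\mathcal M_d:\mathbb R)=8\rho(d).$$

We prove a stronger, pointwise statement.

**Theorem B.** *Every $[A]\in\mathcal M_d$ satisfies $\dim_{[A]}(\mathcal M_d:\mathbb R)\le8\rho(A)$. Equality holds whenever $\|F_A\|_{\rm op}<d$.*

Theorem B gives $\dim_{loc}\le8\rho(d)$, and $\dim_{loc}\ge8\rho(d')$ for all $0\le d'<d$. Since also $\rho(0)=0$, Theorem A follows.

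### Previous results

The known proof of Theorem A has four parts.

1. The inequality in Theorem B is proved in [MT1], by a Runge-type approximation of ASD connections by instantons.
2. Equality is proved in [MT2] when $\|F_A\|_{\rm op}<d$ and $A$ is *non-degenerate*, meaning that its orbit closure contains no flat connection. This uses a quantitative theory of the Coulomb gauge on the infinite cylinder.
3. A degenerate connection is replaced by a non-degenerate one by gluing in infinitely many instantons [MT2]. This requires $d>1$.
4. The range $d\le1$ is handled by the sharp curvature gap theorem of [T1].

Tsukamoto [T2] later proved $\dim(\mathcal M_d:\mathbb R)\le8\rho(d)$, which can replace part 1. He used metric mean dimension, instanton approximation and a weighted deformation theory of instantons. I know of no other proof.

### What is new

We use none of these results. Both bounds come from Proposition 3 below.

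* For the lower bound we cut $X$ into blocks of length $L$ and give up $\sqrt L$ parameters per block. Blocks of small energy can then be ignored. The other blocks are automatically irreducible, so gauge transformations are controlled one block at a time, without gauge fixing. This replaces parts 2–4.
* For the upper bound we count at scale $\varepsilon$ on a slab of length $T\asymp(\log\varepsilon)^2$. Losses polynomial in $T$ are then harmless. An ordinary Coulomb gauge with Dirichlet boundary condition suffices, even at reducible connections. This replaces part 1.

Equality in Theorem B at degenerate connections is new; [MT2] left their local study for later work. Section 6 records two further consequences.

Several ideas are borrowed. From [MT1, MT2] we take closing up a slab to apply the index theorem, cutting off kernel elements, correcting them by the Weitzenböck formula, and comparing with a Banach ball. From [T2] we take the use of metric mean dimension after a preliminary subdivision of $\mathcal M_d$. Lemmas 1, 2 and 4 are of a standard kind, and the weight in Section 5 is the usual one from Agmon estimates.

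## 2. Conventions and standard facts

Forms take values in the adjoint bundle unless stated otherwise. Constants $C$ depend only on $d$ and may change from line to line. We write $\|\cdot\|_2$ and $\|\cdot\|_\infty$ for the $L^2$ and sup norms. On 1-forms put
$$D_A=d_A^*\oplus\sqrt2\,d_A^+.$$
With this normalization $|D_A(\chi v)-\chi D_Av|=|d\chi||v|$ for real functions $\chi$.

Besides textbook linear elliptic theory, we use five general facts.

**(F1) Uhlenbeck compactness** [U, W]. The space $\mathcal M_d$ is compact and metrizable.

**(F2) Index theorem** [AHS, DK]. For any $SU(2)$ connection $B$ on a bundle over $S^1\times S^3$,
$$\operatorname{ind}D_B=8c_2=\pi^{-2}\int\bigl(|F_B^-|^2-|F_B^+|^2\bigr).$$

**(F3) Weitzenböck formula** [FU, Chapter 6]. On $X$ or $S^1\times S^3$,
$$D_BD_B^*(u,\phi)=\nabla_B^*\nabla_B(u,\phi)+(0,2\phi)+F_B^+\cdot(u,\phi),$$
where the dot is a fixed pointwise bilinear map. In particular, if $B$ is ASD, then $2d_B^+d_B^*=\nabla_B^*\nabla_B+2$ on self-dual forms.

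**(F4) Width of a ball** ([G, p. 333]; see also [T3, Appendix]). The closed $r$-ball of a finite-dimensional normed space $V$ has $\operatorname{Widim}_{r/2}=\dim V$.

**(F5) Mean dimension is at most metric mean dimension** [LW, Theorem 4.2]. Let $\mathbb R$ act continuously on a compact metric space $Y$. Let $\#(Y,T,\varepsilon)$ be the least number of sets of $\operatorname{dist}_{[0,T]}$-diameter less than $\varepsilon$ that cover $Y$. Then
$$
\dim(Y:\mathbb R)\le\liminf_{\varepsilon\to0}\ \inf_{T\in\mathbb N}\ \frac{\log\#(Y,T,\varepsilon)}{T\log(1/\varepsilon)}.
$$
This is the cited theorem for the time-one map and the metric $\operatorname{dist}_{[0,1]}$. It is usually stated with $\lim_{T\to\infty}$, which equals the infimum because $\log\#$ is subadditive in $T$.

**The metric.** Put
$$
\delta_I([A],[B])=\inf_g\|g^*A-B\|_{L^\infty(X_I)},\qquad
\operatorname{dist}=\sup_{n\ge1}\min(2^{-n},\delta_{[-n,n]}),
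$$
where $g$ runs over $C^1$ gauge transformations on $X_I$. This is a continuous pseudometric. If $\operatorname{dist}([A],[B])=0$, Arzelà–Ascoli gives a limit $g$ on $X$ with $dg=gB-Ag$. This $g$ is smooth, so $[A]=[B]$. By compactness, $\operatorname{dist}$ is therefore a compatible metric.

**Frames.** By (F1) and translation invariance, for each $[A]\in\mathcal M_d$ and $n\in\mathbb Z$ there is a frame $\sigma_n$ over $X_{[n-1,n+1]}$ in which the connection form $A_n$ satisfies $\|A_n\|_{C^{100}}\le C$. On $X_{[n,n+1]}$ write $\sigma_{n+1}=\sigma_n\gamma_n$. The identity $d\gamma_n=\gamma_nA_{n+1}-A_n\gamma_n$ gives $\|\gamma_n\|_{C^{100}}\le C$.

We measure $C^k$ and $C^{k,\alpha}$ norms in these frames, with $\alpha=1/2$, and take the supremum over $n$. Constants in product estimates and local elliptic estimates then depend only on $d$.

## 3. Linear theory

**Lemma 1.** *Consider functions or forms with values in a fixed finite-dimensional space, on a fixed slab. For $0<\eta\le1/2$ there is a linear operator $S$ of rank at most $C\eta^{-1/20}$ with*
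$$\|f-Sf\|_{C^3}\le\eta\|f\|_{C^{100}}.$$
*Hence a $C^{100}$-ball of radius $C$ can be divided into at most $\exp(C\eta^{-1/20}\log(1/\eta))$ sets of $C^3$-diameter at most $C\eta$.*

*Proof.* A bounded linear extension and a partition of unity reduce the first claim to the 4-torus. Truncating Fourier series at frequency $M$ has rank $O(M^4)$ and $C^3$-error $O(M^{-93})\|f\|_{C^{100}}$. Take $M=C\eta^{-1/93}$.

For the second claim, divide the image of the ball under $S$. Use that the unit ball of a $k$-dimensional normed space is covered by at most $(3/\eta)^k$ balls of radius $\eta$. ∎

The next lemma is a Poincaré inequality whose constant does not depend on the connection.

**Lemma 2.** *Let $\nabla$ be a metric connection on a real bundle of rank $q\le12$ over a slab of length at most $\ell$, where $\ell\ge1$. If $\psi$ is orthogonal to the first $q$ Neumann eigensections of $\nabla^*\nabla$, then*
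$$\|\psi\|_2\le C_0\ell\|\nabla\psi\|_2,$$
*where $C_0\ge1$ is an absolute constant.*

*Proof.* Normalize the volume to be 1. Let $\psi_1,\dots,\psi_{q+1}$ be the first orthonormal eigensections, and let $\mu^2$ be the eigenvalue of $\psi_{q+1}$. The function $f_{ij}=\langle\psi_i,\psi_j\rangle$ has mean $\delta_{ij}$, and $\int|df_{ij}|\le2\mu$. The scalar $L^1$ Poincaré inequality, applied in each factor of the slab, gives $\int|f_{ij}-\delta_{ij}|\le C\ell\mu$.

At every point the Gram matrix $(f_{ij})$ is singular, because the fibre has dimension $q$. So $\sum_{i,j}|f_{ij}-\delta_{ij}|\ge1$ everywhere. Integrating gives $1\le C_0\ell\mu$. ∎

**Proposition 3.** *Let $[A]\in\mathcal M_d$, and let $L$ be an integer, sufficiently large in terms of $d$. Put $Z=X_{[0,L]}$ and $\mathcal E=\mathcal E(A,[0,L])$.*

*(a) Let $0<\lambda\le1/C_0$. There is a linear map $\Pi$ of norm at most 1, from the $L^2$ 1-forms on $Z$ to a Euclidean space of dimension at most $\mathcal E+C(1+\lambda L)$, such that*
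$$\|v\|_2\le|\Pi v|+\lambda^{-1}\|D_Av\|_2\tag{1}$$
*for every Lipschitz 1-form $v$ vanishing on $\partial Z$.*

*(b) There is a finite-dimensional space $V$ of smooth 1-forms supported in the interior of $Z$, with $\dim V\ge\mathcal E-\sqrt L$, such that every $v\in V$ satisfies*
$$\|v\|_{C^2}\le C\|v\|_2,\qquad\|D_Av\|_{C^1}\le CL^{-2}\|v\|_2,\tag{2}$$
$$\|v\|_2\le2\|v-d_Au\|_{L^2(Z)}\quad\text{for every $C^1$ 0-form $u$ on $Z$.}\tag{3}$$

*Proof.* **Closing up.** Cut off the connection form $A_0$ over $[-1,0]$ and the form $A_L$ over $[L,L+1]$, so that they vanish near $t=-1$ and $t=L+1$. Identify these two ends, matching $\sigma_0$ with $\sigma_L$. We obtain a connection $\hat A$ on a bundle over $\hat X=(\mathbb R/(L+2)\mathbb Z)\times S^3$ that equals $A$ on $Z$.

Let $N$ be the slab of length 2 complementary to $Z$, and let $N'$ be its closed 1-neighbourhood. Over $N'$ we have a single frame, in which $\|\hat A\|_{C^{100}}\le C$. Write $D=D_{\hat A}$. By (F2),
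$$|\operatorname{ind}D-\mathcal E|\le C.\tag{4}$$

**(a)** Since $F^+_{\hat A}$ is bounded and supported in $N$, (F3) gives
$$\|D^*\psi\|_2^2\ge\|\nabla_{\hat A}\psi\|_2^2-C_1\|\psi\|_{L^2(N)}^2,\qquad C_1=C_1(d).$$
Here $\psi$ is a section of a bundle of rank 12.

On $N$, the connection differs from a fixed one by a bounded term. Requiring $\psi|_N$ to be orthogonal to a bounded number of Neumann eigensections of the fixed connection therefore ensures
$$\|\nabla_{\hat A}\psi\|^2_{L^2(N)}\ge(C_1+1)\|\psi\|^2_{L^2(N)}.$$
Cut $Z$ into $\lceil L/\ell\rceil$ slabs of length at most $\ell=1/(C_0\lambda)$. By Lemma 2, twelve linear conditions on each slab ensure $\|\nabla_{\hat A}\psi\|_2\ge\lambda\|\psi\|_2$ there.

Thus $\|D^*\psi\|_2\ge\lambda\|\psi\|_2$ on a subspace of codimension at most $C(1+\lambda L)$. So $DD^*$ has at most that many eigenvalues below $\lambda^2$. The operators $D^*D$ and $DD^*$ have the same nonzero eigenvalues, with multiplicity. By (4), $D^*D$ has at most $\mathcal E+C(1+\lambda L)$ eigenvalues below $\lambda^2$.

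Let $\Pi$ be extension by zero followed by orthogonal projection onto these eigenspaces. Then $\|v-\Pi v\|_2\le\lambda^{-1}\|Dv\|_2$, which gives (1).

**(b)** By (4), $\dim\ker D\ge\mathcal E-C$. Local elliptic estimates give $\|h\|_{C^{100}}\le C\|h\|_2$ for $h\in\ker D$. Apply Lemma 1 on $N'$ with $\eta=L^{-2}$, and impose $S(h|_{N'})=0$. This costs at most $CL^{1/10}$ dimensions and gives
$$\|h\|_{C^3(N')}\le CL^{-2}\|h\|_2.$$
Let $\beta(t)$ be a cutoff with bounded derivatives, supported in $(0,L)$ and equal to 1 on $[1,L-1]$. Put $v=\beta h$. For large $L$ we have $\|h\|_2\le2\|v\|_2$, so $h\mapsto v$ is injective. Since $D_Av$ is a pointwise product of $d\beta$ and $h$, it is supported in $N'$, and (2) holds.

Let $u_1,u_2,u_3$ be the first Neumann eigensections of $d_A^*d_A$ on $Z$. Impose the three further conditions $v\perp d_Au_i$, and call the resulting space $V$. For large $L$ we have $\dim V\ge\mathcal E-\sqrt L$.

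Given $u$, let $u'$ be its component orthogonal to the $u_i$. The Neumann spectral decomposition gives $\|d_Au'\|_2\le\|d_Au\|_2$. By (2) and Lemma 2,
$$
|\langle v,d_Au\rangle|=|\langle d_A^*v,u'\rangle|\le CL^{-2}\|v\|_2\cdot C_0L\|d_Au\|_2\le\tfrac12\|v\|_2\|d_Au\|_2.
$$
Hence $\|v-d_Au\|_2^2\ge\frac34\|v\|_2^2$, which gives (3). ∎

We also need two inverses supplied by the maximum principle.

**Lemma 4.** *Let $[A]\in\mathcal M_d$.*

*(a) The operator $d_A^+$ has a linear right inverse $P:C^{0,\alpha}(X)\to C^{1,\alpha}(X)$ of norm at most $C$. It raises local Hölder regularity by one.*

*(b) For $T\in\mathbb N$, the Dirichlet problem for $d_A^*d_A$ on 0-forms over $X_{[0,T]}$ has a solution operator $G:C^{0,\alpha}\to C^{2,\alpha}$ of norm at most $CT^2$.*

*Proof.* Let $\Delta=d^*d$ be the scalar Laplacian. If $(\nabla_A^*\nabla_A+c)\phi=\xi$, then
$$\tfrac12\Delta|\phi|^2\le|\xi||\phi|-c|\phi|^2.$$
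Suppose $\phi$ vanishes on the boundary of $X_{[0,T]}$. For $c=2$ the maximum principle gives $\|\phi\|_\infty\le\frac12\|\xi\|_\infty$. For $c=0$ it gives $|\phi|^2\le\|\xi\|_\infty\|\phi\|_\infty\,t(T-t)$, so $\|\phi\|_\infty\le T^2\|\xi\|_\infty$. The Fredholm alternative and local Schauder estimates now give solution operators of norm at most $C$ and $CT^2$ respectively. This proves (b).

For $c=2$, exhaust $X$ by slabs and take a convergent subsequence. This gives a solution on $X$ with $\|\phi\|_{C^{2,\alpha}}\le C\|\xi\|_{C^{0,\alpha}}$. Bounded solutions are unique: when $\xi=0$, the function $|\phi|^2-\eta\cosh t$ cannot have a positive maximum for any $\eta>0$. By (F3) and elliptic regularity, $P=2d_A^*(\nabla_A^*\nabla_A+2)^{-1}$ satisfies (a). ∎

## 4. The lower bound

First we show that large energy forces irreducibility.

**Lemma 5.** *For large $L$ there is $K=K(d,L)\ge1$ with the following property. If $[B]\in\mathcal M_d$ and $\mathcal E(B,[0,L])\ge\sqrt L$, then*
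$$\|u\|_\infty\le K\|d_Bu\|_\infty$$
*for all $C^1$ 0-forms $u$ on $X_{[0,L]}$.*

*Proof.* Put $\kappa(B)=\inf\{\|d_Bu\|_\infty:\|u\|_\infty=1\}$. This is gauge invariant and Lipschitz in $B$ for the sup norm, so it is continuous on $\mathcal M_d$. The classes in question form a compact set. It therefore suffices to show $\kappa(B)>0$ for each of them.

If $\kappa(B)=0$, Arzelà–Ascoli gives a parallel $u$ with $|u|=1$. Then $[F_B,u]=0$, so $F_B=fu$ for a closed real ASD 2-form $f$. As $H^2(S^3)=0$, we can write $f=d\omega$. Then
$$\pi^2\mathcal E(B,[0,L])=-\int_{X_{[0,L]}}f\wedge f=-\int_{\partial X_{[0,L]}}\omega\wedge f.$$
On each boundary sphere the integral is unchanged if $\omega$ is replaced by another primitive of $f|_{S^3}$. Hodge theory gives a primitive of $L^2$ norm at most $C\|f\|_{L^2(S^3)}\le C$. So $\mathcal E(B,[0,L])\le C$, a contradiction for large $L$. ∎

**Proposition 6.** *If $A$ is ASD and $\|F_A\|_{\rm op}<d$, then $\dim_{[A]}(\mathcal M_d:\mathbb R)\ge8\rho(A)$.*

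*Proof.* Fix $R>0$. Take a large integer $L$, and then $r>0$ small in terms of $d,A,R,L$. Let $I$ be any compact interval. Neither $L$ nor $r$ will depend on $I$.

**Step 1: parameters.** Consider the blocks $Z_n=X_{[nL,(n+1)L]}$ contained in $X_I$. Keep only those with $\mathcal E(A,[nL,(n+1)L])\ge\sqrt L$. On each of these take the space $V_n$ of Proposition 3(b). Put
$$V=\bigoplus_nV_n,\qquad\|v\|_V=\max_n\|v_n\|_2.$$
Each block loses at most $\sqrt L$, and the leftover ends of $I$ carry energy at most $CL$. Hence
$$\dim V\ge\mathcal E(A,I)-|I|/\sqrt L-CL.\tag{5}$$
We regard $v\in V$ as a 1-form on $X$. Its summands have disjoint supports. So, for $\|v\|_V\le r$, (2) gives $\|v\|_{C^2}\le Cr$ and $\|d_A^+v\|_{C^1}\le CL^{-2}r$.

**Step 2: exact solutions.** For $\|v\|_V\le r$ consider the equation
$$a=v-Pd_A^+v-P(a\wedge a)^+.$$
For small $r$ its right side is a contraction of a ball of radius $Cr$ in $C^{1,\alpha}(X)$, uniformly in $v$. The fixed point $a(v)$ depends continuously on $v$, is smooth by bootstrapping, and satisfies
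$$\|a(v)\|_{C^{1,\alpha}}\le Cr,\qquad\|a(v)-v\|_\infty\le C(L^{-2}r+r^2).\tag{6}$$
Applying $d_A^+$ to the equation shows that $A+a(v)$ is ASD. Its curvature differs from $F_A$ by at most $Cr$. Since $\|F_A\|_{\rm op}<d$, for small $r$ we obtain a continuous map
$$\Psi:\{\|v\|_V\le r\}\to B_R([A])_{\mathbb R}\subset\mathcal M_d,\qquad\Psi(v)=[A+a(v)].$$

**Step 3: separation.** We claim that
$$\operatorname{dist}_I(\Psi(v),\Psi(w))\le r^2\quad\Longrightarrow\quad\|v-w\|_V\le r/2.\tag{7}$$
We may assume $r^2<2^{-L}$. Fix a kept block $Z_n$ and write $a=a(v)$. By the definition of the metric, there is a gauge transformation $g$ on $Z_n$ with
$$g^*(A+a)=A+b,\qquad\|b-a(w)\|_{L^\infty(Z_n)}\le2r^2.$$
The first equation says
$$d_Ag=gb-ag.\tag{8}$$
Write $g=g_0\cdot1+u$ with $g_0$ real and $u\in su(2)$. The trace-free part of $d_Ag$ is $d_Au$, so (6) and (8) give $|d_Au|\le Cr$. Lemma 5 then gives $|u|\le CKr$.

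Since $Kr$ is small and $Z_n$ is connected, we may replace $g$ by $-g$ if necessary and assume $|g-1|\le CKr$. Inserting this in (8) and using (6), we get, uniformly on $Z_n$,
$$d_Au=b-a+O(Kr^2)=w_n-v_n+O(L^{-2}r+Kr^2).$$
By (3),
$$\|w_n-v_n\|_2\le C\sqrt L\,(L^{-2}+Kr)\,r\le r/2,$$
because $L$ was chosen large and then $r$ small. This proves (7).

**Step 4: conclusion.** Suppose a continuous map from $B_R([A])_{\mathbb R}$ to a polyhedron has fibres of $\operatorname{dist}_I$-diameter at most $r^2$. By (7), its composite with $\Psi$ has fibres of diameter at most $r/2$. So (F4) and (5) give
$$\operatorname{Widim}_{r^2}(B_R([A])_{\mathbb R},\operatorname{dist}_I)\ge\mathcal E(A,I)-|I|/\sqrt L-CL.$$
Take the supremum over intervals of length $T$, divide by $T$, and let $T\to\infty$. This yields
$$\dim(B_R([A])_{\mathbb R}:\mathbb R)\ge8\rho(A)-1/\sqrt L.$$
Let $L\to\infty$ and then $R\to0$. ∎

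## 5. The upper bound

For a nonempty closed invariant set $Y\subset\mathcal M_d$, put
$$
\mathcal E_Y(T)=\max_{[A]\in Y}\mathcal E(A,[0,T]),\qquad
\bar{\mathcal E}(Y)=\lim_{T\to\infty}\frac{\mathcal E_Y(T)}T=\inf_{T>0}\frac{\mathcal E_Y(T)}T.
$$
The last equality holds by subadditivity.

**Proposition 7.** $\dim(Y:\mathbb R)\le\bar{\mathcal E}(Y)$.

*Proof.* Fix $0<\lambda\le1/C_0$. Let $m$ be an integer, large in terms of $d$ and $\lambda$, and put
$$T=m^2,\qquad Z=X_{[0,T]},\qquad\varepsilon=e^{-\lambda m/4}.$$
We first divide $Y$ at precision $T^{-5}$ and then refine to precision $\varepsilon$.

**Step 1: a coarse division.** For each point of $Y$ fix a representative and frames as in Section 2. Apply Lemma 1, with $\eta=T^{-5}$, to each of the forms $A_n$ and matrix functions $\gamma_n$ for $0\le n<T$. This divides $Y$ into at most
$$\exp(CT^{5/4}\log T)\tag{9}$$
classes. Within a class, all these data agree up to $CT^{-5}$ in $C^3$.

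Fix a class and a member $A$ of it. Let $A'$ be any other member, with data $\sigma_n',A_n',\gamma_n'$. Fix a smooth function $\theta$ on $[0,1]$ that is 0 near 0 and 1 near 1. On $X_{[n,n+1]}$ define a gauge transformation $g$ by
$$g\sigma_n=\sigma_n'k_n,\qquad k_n=\exp\bigl(\theta(t-n)\log(\gamma_n'\gamma_n^{-1})\bigr).$$
Near $t=n$ we have $g\sigma_n=\sigma_n'$. Near $t=n+1$ we have $g\sigma_{n+1}=\sigma_{n+1}'$. So the definitions fit together smoothly over $Z$.

In the frame $\sigma_n$, the connection form of $g^*A'$ is $k_n^{-1}A_n'k_n+k_n^{-1}dk_n$, and $\|k_n-1\|_{C^3}\le CT^{-5}$. Thus every member of the class is gauge equivalent on $Z$ to a connection
$$A+a,\qquad\|a\|_{C^2}\le CT^{-5}.$$

**Step 2: Coulomb gauge.** For a 0-form $u$ we have
$$(e^u)^*(A+a)=A+a+d_Au+Q(u),$$
where
$$Q(u)=(e^{-\operatorname{ad}u}-1)a+\sum_{j\ge1}\frac{(-\operatorname{ad}u)^j}{(j+1)!}\,d_Au.$$
Put $\tau=T^{-5/2}$. On the ball $\|u\|_{C^{2,\alpha}}\le\tau$, the map $Q$ is $C\tau$-Lipschitz into $C^{1,\alpha}$, and $Q(0)=0$. By Lemma 4(b), the map
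$$u\mapsto-G\,d_A^*(a+Q(u))$$
has Lipschitz constant at most $CT^2\tau=CT^{-1/2}$ on this ball. Its values have norm at most $CT^2\tau^2\le\tau$. So it has a fixed point.

Put $b=a+d_Au+Q(u)$ at the fixed point. Every member of the class is now represented on $Z$ by $A+b$, where
$$d_A^*b=0,\qquad d_A^+b=-(b\wedge b)^+,\qquad\|b\|_{C^{1,\alpha}}\le CT^{-5/2}.$$
In particular $\|b\|_2\le1/2$. For large $m$, the difference $v=b-b'$ of two such forms satisfies
$$\|v\|_2\le1,\qquad|D_Av|\le CT^{-5/2}|v|\le\tfrac\lambda4|v|.\tag{10}$$

**Step 3: a fine division.** Define the weight
$$\chi(t)=\varepsilon\bigl(e^{\lambda\min(t,\,T-t,\,m)/4}-1\bigr).$$
It lies between 0 and 1, vanishes at $0$ and $T$, and equals $1-\varepsilon$ on $[m,T-m]$. Also $|\chi'|\le\frac\lambda4(\chi+\varepsilon)$. By (10),
$$\|D_A(\chi v)\|_2\le\tfrac\lambda2\|\chi v\|_2+\tfrac\lambda4\varepsilon.$$
Apply Proposition 3(a), with $L=T$, to $\chi v$. Absorbing the term $\frac12\|\chi v\|_2$ gives
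$$\|\chi v\|_2\le2|\Pi(\chi v)|+\varepsilon.\tag{11}$$

The vectors $\Pi(\chi b)$ lie in the unit ball of a Euclidean space of dimension at most
$$k=\mathcal E_Y(T)+C(1+\lambda T).$$
Divide this ball into at most $(6/\varepsilon)^k$ sets of diameter at most $\varepsilon$, and divide the class accordingly.

For two members of one piece, (11) gives $\|v\|_{L^2(X_{[m,T-m]})}\le C\varepsilon$. Since $|D_Av|\le|v|$, interior $L^p$ estimates on unit balls improve this successively to $L^4$, $L^8$ and $L^\infty$ bounds. Hence $|v|\le C\varepsilon$ on $X_{[m+1,T-m-1]}$.

Each piece therefore has $\operatorname{dist}_{[3m,T-3m]}$-diameter at most $\max(C\varepsilon,2^{-m})$. This is less than $C_2\varepsilon$ for a constant $C_2=C_2(d)$.

**Step 4: counting.** By (9) and the invariance of $Y$,
$$
\log\#(Y,T-6m,C_2\varepsilon)\le CT^{5/4}\log T+\bigl(\mathcal E_Y(T)+C(1+\lambda T)\bigr)\log(6/\varepsilon).
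$$
Divide by $(T-6m)\log(1/(C_2\varepsilon))$, which is asymptotic to $\lambda T^{3/2}/4$ as $m\to\infty$. The first term on the right disappears in the limit. So (F5) gives
$$\dim(Y:\mathbb R)\le\bar{\mathcal E}(Y)+C\lambda.$$
Let $\lambda\to0$. ∎

**Proof of Theorem B.** Fix $[A]\in\mathcal M_d$ and $T>0$, and put $c_T=\sup_s\mathcal E(A,[s,s+T])$. The set
$$Y=\{[B]\in\mathcal M_d:\ \mathcal E(B,[s,s+T])\le c_T+1\text{ for all }s\}$$
is closed and invariant. It contains $B_R([A])_{\mathbb R}$ for small $R$, because $\mathcal E(\cdot,[0,T])$ is uniformly continuous on $\mathcal M_d$. By Proposition 7,
$$\dim_{[A]}(\mathcal M_d:\mathbb R)\le\bar{\mathcal E}(Y)\le(c_T+1)/T.$$
As $T\to\infty$ the right side tends to $8\rho(A)$. When $\|F_A\|_{\rm op}<d$, Proposition 6 gives the reverse inequality. This proves Theorem B, and with it Theorem A. ∎

## 6. Two further consequences

**The full mean dimension.** We have $\bar{\mathcal E}(\mathcal M_d)\le8\rho(d)$, by the following argument from [T2, §2.2]. For $T\in\mathbb N$, let $[A^T]$ maximize $\mathcal E(\cdot,[0,T])$. Take a weak limit point of the uniform measures on the sequences $(j\cdot[A^T])_{0\le j<T}$. It is invariant under the time-one map, and $\mathcal E(\cdot,[0,1])$ has mean $\bar{\mathcal E}(\mathcal M_d)$ with respect to it. By Birkhoff's theorem, some $[A]$ has $8\rho(A)\ge\bar{\mathcal E}(\mathcal M_d)$.

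Proposition 7 therefore gives the main theorem of [T2], namely $\dim(\mathcal M_d:\mathbb R)\le8\rho(d)$. By Theorem A, equality holds for $d\notin\mathcal D$.

**Other curvature norms.** We used the operator norm only for boundedness and compactness, and for the stability of a strict bound under uniformly small changes of curvature. So the proofs apply unchanged to the space $\mathcal N_d$ defined by the Euclidean bound $\|F_A\|_{L^\infty}\le d$. Writing $\rho_{\mathcal N}(d)$ for its maximal energy density, we get
$$\dim_{loc}(\mathcal N_d:\mathbb R)=\dim(\mathcal N_d:\mathbb R)=8\rho_{\mathcal N}(d)$$
at every point of left continuity of $\rho_{\mathcal N}$. This includes such points in the range $1\le d\le\sqrt3$, which the appendix of [MT2] left open.
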